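\documentclass[11pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\e}{\varepsilon}
\newcommand{\mJ}{\mathcal J}
\newcommand{\mC}{\mathcal C}
\newcommand{\mV}{\mathcal V}
\newcommand{\mW}{\mathcal W}
\newcommand{\mR}{\mathcal R}
\newcommand{\s}{\mathfrak s}
\newcommand{\p}{\partial}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\dv}{div}

\title{A short construction of canonical frames for rank 2 distributions with parametrized abnormal extremals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Doubrov and Zelenko attached a canonical frame on a $(2n-3)$-dimensional manifold to two kinds of structures in $\R^n$, $n\ge5$: rank 2 distributions of maximal class with a nonzero generalized Wilczynski invariant, and regular control systems on rank 2 distributions of maximal class. They also classified the most symmetric structures of both kinds. We give a short, self-contained proof of these results. The frame is generated by one vertical vector field, which is fixed by requiring that it preserve a natural volume form. For the models this field is explicit in Ostrogradsky's coordinates.
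\end{abstract}

\section{Introduction}

In the 1990s Agrachev proposed to extract invariants of a geometric structure from the flow of its extremals \cite{A}. For rank 2 distributions this program led to the generalized Wilczynski invariants \cite{Z} and, under the assumption of maximal class, to a canonical frame on a bundle of dimension $2n-1$ \cite{DZ09}. In \cite{DZ}, later published in two parts \cite{DZa,DZb}, Doubrov and Zelenko showed that dimension $2n-3$ is enough when the abnormal extremals carry a distinguished parameter. A nonzero Wilczynski invariant supplies such a parameter. So does a control system of the following kind.

\begin{definition}
A \emph{control system} on a rank 2 distribution $D\subset TM$ is a smooth family $\mV$ of one-dimensional submanifolds $\mV_q\subset D(q)$, the curves of admissible velocities. It is \emph{regular} if, for every $q$, the lines through the origin that meet $\mV_q\setminus\{0\}$ in a finite nonempty set form a nonempty open subset of $\mathbb PD(q)$.
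\end{definition}

The purpose of this note is to give a simpler proof of the main results of \cite{DZ}. These are the existence of the canonical frame in both situations (Theorem 4 there, Theorem \ref{frame} below) and the classification of the most symmetric models (Theorems 1 and 2 there and below).

Put $m=n-3\ge2$. For $r=(r_1,\dots,r_m)\in\R^m$, with $r_0=1$, consider on $\R^n$ with coordinates $(x,y_0,\dots,y_m,z)$ the fields
\[
X_1=\p_x+\sum_{i=0}^{m-1}y_{i+1}\p_{y_i}+Q\,\p_z,\qquad X_2=\p_{y_m},\qquad\text{where } Q=\sum_{i=0}^m r_iy_{m-i}^2 .
\]
Let $D_r$ be their span, and let $A_r$ be the affine control system with admissible velocities $X_1+\R X_2$. The \emph{symmetry algebra} of a structure at $q$ is the Lie algebra of germs at $q$ of vector fields whose flows preserve it.

\begin{theorem}\label{control}
For a regular control system on a rank 2 distribution of maximal class, $n\ge5$, the symmetry algebra at any point $q$ has dimension at most $2n-3$. If equality holds, then in suitable coordinates near $q$ we have $D=D_r$ for some $r$, and the line $X_1+\R X_2$ is a connected component of each curve of admissible velocities. In particular, if these curves are connected, the system is locally equivalent to $A_r$. Every $A_r$ attains the bound, and the systems $A_r$ with different $r$ are not locally equivalent.
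\end{theorem}

Connectedness is not mentioned in \cite{DZ}, but it is needed unless equivalence is understood micro-locally; see Remark \ref{conn}.

\begin{definition}
Put $p_r(\tau)=\sum_{i=0}^m(-1)^ir_i\tau^{2(m-i)}$. The tuple $r$ is \emph{exceptional} if the roots of $p_r$ form an arithmetic progression, that is, if $p_r(\tau)=\prod_{j=1}^m\bigl(\tau^2-(2j-1)^2a\bigr)$ for some $a\in\R$.
\end{definition}

\begin{theorem}\label{distr}
Let $D$ be a rank 2 distribution of maximal class, $n\ge5$, and let one of its generalized Wilczynski invariants be nonzero at some point over $q$. Then the symmetry algebra at $q$ has dimension at most $2n-3$. Equality holds if and only if the germ of $D$ at $q$ is equivalent to a germ of $D_r$ with $r$ not exceptional. For such $r$, the distributions $D_r$ and $D_{\tilde r}$ are locally equivalent if and only if there is $c\ne0$ with $\tilde r_i=c^{2i}r_i$ for all $i$. Finally, $D_r$ is locally equivalent to $D_0$ exactly when $r$ is exceptional.
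\end{theorem}

For $n=5$, Theorem \ref{distr} goes back to Cartan \cite{C}; see also \cite{DK}. Among later works, \cite{DDZ} recovers the $(2n-1)$-dimensional bundle by Tanaka--Morimoto theory, and \cite{DZ26} constructs frames for a much wider class of structures by a generalized Tanaka prolongation. By \cite{DaZ}, a bracket generating $D$ with $\dim D^3=5$ is of maximal class at generic points. I know of no proof of the three theorems for all $n$ other than that of Doubrov and Zelenko.

Several ideas below are theirs: the setting of Section \ref{abn}, the generation of a frame by differentiating one vertical field $\e$ along the extremals, the symplectic normalization of the scale of $\e$, and the use of homogeneity to eliminate structure constants. The proof differs from theirs in three places.
\begin{enumerate}
\item At first $\e$ is defined only modulo the Euler field. In \cite{DZ} this freedom is removed by normalizing a double bracket, which requires the flag of osculating distributions and the involutivity lemma of \cite{DZ09}. Here $\e$ is found from linear equations for a covector, and the freedom is removed by the condition $\dv\e=0$. This device is analogous to the divergence-free lift of vector densities of Khudaverdian and Voronov \cite[Theorem 2.1]{KV}.
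\item The classification in \cite{DZ} uses the normal form of parametrized self-dual curves, and the computation of the frames of the models is omitted. Here the tuple $r$ is read from the characteristic polynomial of one symplectic matrix. The frames of the models are computed in full, using Ostrogradsky's classical Hamiltonian form of the Lagrangian $Q$.
\item Exceptional tuples are treated in \cite{DZ} through representations of $\mathfrak{sl}_2$ and an equivalence theorem for variational problems. Here one classical change of variables replaces both.
\end{enumerate}
Beyond basic calculus on manifolds we use two results. One is Wilczynski's theorem, stated in Section \ref{param}, which is needed to define his invariants. The other is Lie's theorem that a frame with constant structure functions is locally a left-invariant frame on a Lie group with those structure constants.

Sections \ref{abn}--\ref{param} set up the objects, and Section \ref{canon} constructs the frame. Section \ref{const} prepares the proofs of Theorems \ref{control} and \ref{distr}, which are in Section \ref{models}.

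\section{Abnormal extremals and their parametrizations}\label{abn}

The facts in this section are known \cite{Z,DZ09}; we include their short proofs. Let $D$ be a rank 2 distribution on an $n$-manifold $M$, with $D^2=D+[D,D]$ of rank 3, and let $D^3=D^2+[D,D^2]$. The manifold
\[
P=(D^2)^\perp\setminus(D^3)^\perp\subset T^*M
\]
has dimension $2n-3=2m+3$. It carries the projection $\pi\colon P\to M$, the Liouville form $\s$, the form $\sigma=d\s$, and the Euler field $e$, which generates the positive homotheties of the fibers. The vertical distribution $V=\ker\pi_*$ has rank $m$. Vertical vectors are identified with covectors annihilating $D^2$, and
\begin{equation}\label{pair}
\sigma(v,Z)=\langle v,\pi_*Z\rangle\quad\text{for }v\in V,\qquad i_e\sigma=\s,\qquad L_e\sigma=\sigma .
\end{equation}

Take a local basis $X_1,X_2$ of $D$. Put $X_3=[X_1,X_2]$, $X_4=[X_1,X_3]$, $X_5=[X_2,X_3]$ and $u_i(\lambda)=\langle\lambda,X_i\rangle$. Then $P$ is given by $u_1=u_2=u_3=0$, $(u_4,u_5)\neq0$. The kernel $\mC$ of $\sigma$ on $P$ consists of the combinations of the Hamiltonian fields $\vec u_1,\vec u_2,\vec u_3$ tangent to $P$. Since $\{u_1,u_2\}=0$, $\{u_1,u_3\}=u_4$ and $\{u_2,u_3\}=u_5$ on $P$, we get
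\begin{equation}\label{char}
\mC=\R(u_4\vec u_2-u_5\vec u_1),\qquad \ell(\lambda):=\pi_*\mC(\lambda)=\R(u_4X_2-u_5X_1)\in\mathbb PD .
\end{equation}
The integral curves of $\mC$ are the \emph{abnormal extremals}.

Let $\mJ=\pi_*^{-1}D$. It has rank $m+2$ and is spanned by $V$ and lifts of $X_1,X_2$. As $X_3\notin D$, a section $Z$ of $\mJ$ satisfies
\begin{equation}\label{cauchy}
[Z,\mJ]\subset\mJ\iff Z\in V .
\end{equation}
Moreover $\pi_*[\mJ,\mJ]\subset D^2$, so $\sigma(\mJ,\mJ)=-\s([\mJ,\mJ])=0$. By counting dimensions, $\mJ$ is its own skew-orthogonal complement.

A \emph{clock} is a nowhere zero section $h$ of $\mC$, over an open set, with $[e,h]=0$. It parametrizes the extremals up to a shift. Locally, clocks exist by \eqref{char}. Given a clock, write $Z'=[h,Z]$ and $Z^{(i)}=(\ad h)^iZ$. From $\s(h)=0$ and $i_h\sigma=0$ we get $L_h\s=0$ and $L_h\sigma=0$, so
\[
h\,\sigma(A,B)=\sigma(A',B)+\sigma(A,B').
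\]
By induction on $i$, if $\sigma(A,B^{(j)})\equiv0$ for all $j<k$, then
\begin{equation}\label{leib}
\sigma(A^{(i)},B^{(j)})=\begin{cases}0,&i+j<k,\\ (-1)^i\sigma(A,B^{(k)}),&i+j=k.\end{cases}
\end{equation}

Let $\mJ^{(i)}$ be spanned by the fields $Z^{(j)}$ with $Z\in\mJ$ and $j\le i$. It lies in $\ker\s$, and any nowhere zero section of $\mC$ in place of $h$ gives the same spaces. A point $\lambda$ is \emph{regular} if $\mJ^{(m)}(\lambda)=\ker\s(\lambda)$. The regular points form an open set $\mR_D$, and $D$ is of \emph{maximal class} if $\pi(\mR_D)=M$.

Choose a local field $Y$ with $\mJ=V\oplus\R h\oplus\R Y$. By \eqref{cauchy},
\begin{equation}\label{Ji}
\mJ^{(i)}=V+\operatorname{span}\{h,Y,Y',\dots,Y^{(i)}\}.
\end{equation}
Thus $\lambda$ is regular exactly when $\pi_*h,\pi_*Y,\dots,\pi_*Y^{(m)}$ are independent at $\lambda$. In that case the first three of these vectors span $D^2$, and the fourth lies in $D^3\cap\ker\lambda\ne D^3$. Hence $\dim D^3=5$ at $\pi(\lambda)$, and $u_4,u_5$ are independent linear functions on the fiber. So $\ell\colon\mR_D\to\mathbb PD$ is a submersion. The field in \eqref{char} is polynomial along the fibers, so $\mR_D$ is Zariski open in each fiber. For $D$ of maximal class, the image of $\ell$ is therefore dense in each $\mathbb PD(q)$.

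\section{Reduction to a single vector field}\label{gen}

Fix a clock $h$. Call a vertical field $\e$ a \emph{generator} if $\e,\e',\dots,\e^{(m-1)}$ lie in $\mJ$ and the function
\[
\kappa(\e)=\sigma(\e^{(m)},\e^{(m-1)})
\]
is nowhere zero. Since $\mJ$ is its own skew-orthogonal complement, \eqref{leib} shows that the first requirement is equivalent to the pointwise linear condition
\begin{equation}\label{lin}
\sigma(\e,\mJ^{(m-1)})=0 .
\end{equation}

\begin{lemma}\label{genlem}
A generator exists near $\lambda$ if and only if $\lambda$ is regular. If $\e$ is a generator, then:
\begin{enumerate}
\item[(a)] the fields $e,h,\e,\dots,\e^{(2m-1)}$ form a basis of $\ker\s$, the first $m+2$ of them form a basis of $\mJ$, and
\begin{equation}\label{gram}
\sigma(\e^{(i)},\e^{(j)})=\begin{cases}0,&i+j<2m-1,\\(-1)^{m-i}\kappa(\e),&i+j=2m-1;\end{cases}
\end{equation}
\item[(b)] the generators are the fields $a\e+be$ with $a$ nowhere zero, and $\kappa(a\e+be)=a^2\kappa(\e)$.
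\end{enumerate}
\end{lemma}

\begin{proof}
Let $\e$ be a generator. Then $\e^{(m-1+j)}\in\mJ^{(j)}$, so \eqref{lin} gives $\sigma(\e,\e^{(j)})=0$ for $j<2m-1$. Now \eqref{gram} follows from \eqref{leib}. In particular the Gram matrix of $\e,\dots,\e^{(2m-1)}$ is nondegenerate. The fields $e,h$ are independent and skew-orthogonal to $\ker\s$. Hence the $2m+2$ fields in (a) are independent. They lie in $\mJ^{(m)}$, which proves both (a) and regularity.

Conversely, near a regular point choose a covector $\e$, depending smoothly on the point, that vanishes on $\pi_*h,\pi_*Y,\dots,\pi_*Y^{(m-1)}$ and equals $1$ on $\pi_*Y^{(m)}$. It annihilates $D^2$ because $m\ge2$, so it is a vertical field. By \eqref{pair} and \eqref{Ji} it satisfies \eqref{lin}, and \eqref{leib} gives $\sigma(\e^{(m-1)},Y')=\pm1$. Write $\e^{(m-1)}\equiv cY$ modulo $V\oplus\R h$. Since $\pi_*Y'\in D^2$, the field $Y'$ is skew-orthogonal to $V\oplus\R h$, so $c\ne0$. Finally $\e^{(m)}\equiv cY'$ modulo $\mJ$, whence $\kappa(\e)=\mp c\ne0$.

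Condition \eqref{lin} imposes $m+1=n-2$ independent equations on a covector, so its vertical solutions are the fields $a\e+be$. The $i$th derivative of such a field equals $a\e^{(i)}$ modulo $e$ and lower derivatives of $\e$. Together with \eqref{gram}, this proves (b).
\end{proof}

So the generators are the vertical solutions of \eqref{lin} that are nowhere collinear to $e$. This description is pointwise, invariant under homotheties, and independent of the clock.

\section{Wilczynski invariants and distinguished parametrizations}\label{param}

From now on $D$ is of maximal class. We describe the clock in each of the two situations.

\subsection{Distributions with a nonzero Wilczynski invariant}

By Lemma \ref{genlem}, a generator satisfies a unique relation
\begin{equation}\label{ode}
\e^{(2m)}+a_1\e^{(2m-1)}+\dots+a_{2m}\e\equiv0\pmod{e,h}.
\end{equation}
Along an abnormal extremal its coefficients define a scalar linear differential equation. Changing the clock changes the independent variable, and changing the generator multiplies the unknown by a nonvanishing function. By \eqref{lin}, this is the equation of the projective curve denoted by $J_\gamma^{(4-n)}$ in \cite{DZ}.

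Wilczynski's theorem \cite{W} says the following. Such changes bring the equation locally to the Laguerre--Forsyth form
\[
\p_t^{2m}y+\sum_{k=3}^{2m}b_k(t)\,\p_t^{2m-k}y=0 ,
\]
and there are universal constants $c_{kj}$, with $c_{kk}\ne0$, such that the differentials
\begin{equation}\label{wil}
\mW_k=\sum_{j=3}^kc_{kj}\,\bigl(\p_t^{k-j}b_j\bigr)\,dt^k,\qquad3\le k\le2m,
\end{equation}
do not depend on the reduction. They are differential polynomials in the $a_i$. Viewed as forms on $\mC$ over $\mR_D$, they are the \emph{generalized Wilczynski invariants} of $D$. (We index them by degree; our $\mW_k$ is $\mW_{k-2}$ in \cite{DZ}.)

Fix $k$. On the set $U=\{\mW_k\ne0\}$ the condition $|\mW_k(h)|=1$ determines a section $h$ of $\mC$ up to sign. It is a clock, because homotheties preserve $\mW_k$. Replacing $h$ by $-h$ changes the sign of $\kappa$, so the requirement $\kappa>0$ singles out one clock on $U$. The lift of any equivalence of distributions preserves it. For the least $k$ with $\mW_k\not\equiv0$, this is the canonical parametrization of \cite{DZ}.

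\subsection{Regular control systems}

Call a clock on $U\subset\mR_D$ \emph{admissible} if $\pi_*h$ takes values in $\mV$. The canonical parametrization of \cite{DZ} is an example. It selects the shortest nonzero admissible velocity on the line $\ell(\lambda)$, resolves a tie by $\kappa>0$, and is considered on the open set $\widetilde{\mR}$ where this selection is smooth. Our arguments apply to every admissible clock.

\begin{lemma}\label{adm}
A regular control system has an admissible clock near some point over each $q\in M$. For any admissible clock, $\pi_*h\colon U\to\mV$ is a submersion. Given $D$ and $\lambda\in U$, the germ of $h$ at $\lambda$ and the germ of $\mV$ at $\pi_*h(\lambda)$ determine each other.
\end{lemma}

\begin{proof}
Let $\rho\colon\mV\setminus0\to\mathbb PD$ be the projectivization, a map between manifolds of equal dimension. For an admissible clock, $\rho\circ\pi_*h=\ell$ is a submersion. So $\rho$ is locally invertible at $\pi_*h(\lambda)$, and $\pi_*h=\rho^{-1}\circ\ell$ near $\lambda$. This proves the last two assertions.

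Conversely, any local inverse of $\rho$ defines an admissible clock by the same formula. By regularity, $\rho$ is not locally constant on $\mV_q\setminus\{0\}$, so it is locally invertible along some arc of $\mV_q$. The image of this arc meets the image of $\ell$, which is dense in $\mathbb PD(q)$.
\end{proof}

\section{The canonical frame}\label{canon}

\begin{theorem}\label{frame}
A clock $h$ on an open set $U\subset\mR_D$ determines a frame on the $(2n-3)$-dimensional manifold $U$, canonical up to an action of $\mathbb Z_2$. A germ of diffeomorphism $\Phi\colon(U,\lambda)\to(\tilde U,\tilde\lambda)$ takes the frame of $(D,h)$ to that of $(\tilde D,\tilde h)$ if and only if $\Phi_*h=\tilde h$ and $\Phi$ is the cotangent lift of a germ $F$ with $F_*D=\tilde D$. In particular:
\begin{enumerate}
\item[(a)] for distributions with $\mW_k\ne0$, the equivalences of the frames are exactly the lifts of the local equivalences of the distributions;
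\item[(b)] for regular control systems, they are exactly the lifts of the equivalences between the germs of $\mV$ at $\pi_*h(\lambda)$ and of $\tilde\mV$ at $\pi_*\tilde h(\tilde\lambda)$.
\end{enumerate}
\end{theorem}

Since $h$ spans the kernel of $\sigma$, there is a unique volume form $\Omega$ on $U$ with
\[
i_h\Omega=\sigma^{m+1}.
\]
Define the divergence by $L_Z\Omega=(\dv Z)\,\Omega$. From $[e,h]=0$ and $L_e\sigma=\sigma$ we get $\dv e=m+1$.

\begin{lemma}\label{norm}
Near each point of $U$ there is a generator $\e$, unique up to sign, such that
\begin{equation}\label{normeq}
\kappa(\e)=\pm1,\qquad[e,\e]=-\tfrac12\e,\qquad\dv\e=0 .
\end{equation}
\end{lemma}

\begin{proof}
Restrict any generator to a hypersurface transversal to $e$ and spread it by homotheties. This gives a generator $\xi$ with $[e,\xi]=0$, and hence with $e\,\kappa(\xi)=\kappa(\xi)$. So $\e_*=|\kappa(\xi)|^{-1/2}\xi$ satisfies the first two conditions. By Lemma \ref{genlem}(b), the generators satisfying them are the fields $\pm(\e_*+be)$ with $e(b)=-b/2$. For such $b$,
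\[
\dv(\e_*+be)=\dv\e_*+e(b)+(m+1)b=\dv\e_*+\bigl(m+\tfrac12\bigr)b .
\]
The only candidate is therefore $b=-\dv\e_*/(m+\frac12)$. It does satisfy $e(b)=-b/2$: as $\dv e$ is constant, $e(\dv\e_*)=\dv[e,\e_*]=-\frac12\dv\e_*$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{frame}]
Take $\e$ from Lemma \ref{norm}, write $\kappa=\kappa(\e)$, and consider the fields
\begin{equation}\label{fr}
e,\quad h,\quad\e,\ \e',\ \dots,\ \e^{(2m-1)},\quad\eta=\kappa\,[\e^{(m-1)},\e^{(m)}].
\end{equation}
All but the last form a basis of $\ker\s$, and $\s(\eta)=-\kappa\,\sigma(\e^{(m-1)},\e^{(m)})=1$. So \eqref{fr} is a frame. Its only ambiguity is the common sign of the $\e^{(i)}$. It was built from $D$ and $h$ alone, so a cotangent lift that preserves these preserves the frame.

Conversely, let $\Phi$ preserve the frame. Then it preserves $h$, and it preserves $\mJ$ by Lemma \ref{genlem}(a). By \eqref{cauchy} it preserves $V$, so it covers a germ of diffeomorphism $F$, and $F_*D=\tilde D$. It also preserves $\s$, which is the member of the dual coframe corresponding to $\eta$. For a map covering $F$, this says that $F^*\bigl(\Phi(\mu)\bigr)=\mu$ for every covector $\mu$ near $\lambda$. So $\Phi$ is the cotangent lift of $F$. Statements (a) and (b) now follow from Section \ref{param}.
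\end{proof}

\begin{remark}
The equivalence in (b) is micro-local. The same is necessarily true for the frame of \cite{DZ}, which also depends only on $D$ and $h$. For affine and sub-(pseudo)Riemannian systems an arc of $\mV_q$ determines all of $\mV_q$, so (b) gives ordinary local equivalence.
\end{remark}

\begin{corollary}\label{bound}
In either situation, let $\lambda\in U$ and let $\mathfrak g$ be the symmetry algebra at $\pi(\lambda)$. Evaluating cotangent lifts at $\lambda$ is an injective map $\mathfrak g\to T_\lambda U$. Hence $\dim\mathfrak g\le2n-3$. If equality holds, the structure functions of \eqref{fr} are constant near $\lambda$.
\end{corollary}

\begin{proof}
The lifted flow of a symmetry preserves $h$ near $\lambda$ for small times; for control systems this follows from the formula $\pi_*h=\rho^{-1}\circ\ell$. So the lift commutes with the frame. A field that commutes with a frame and vanishes at $\lambda$ vanishes near $\lambda$, and then its projection vanishes near $\pi(\lambda)$. In the case of equality, the lifts span $TU$ near $\lambda$ and annihilate the structure functions.
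\end{proof}

\section{Frames with constant structure functions}\label{const}

\subsection{The structure constants}

\begin{proposition}\label{alg}
If the frame \eqref{fr} has constant structure functions, then $p_r(\ad h)\e=0$ for a unique $r\in\R^m$. All structure constants are determined by $r$ and $\kappa$.
\end{proposition}

\begin{proof}
The frame spans a real Lie algebra, graded by the eigenvalues of $\ad e$. The eigenspaces are $\operatorname{span}\{e,h\}$, $E=\operatorname{span}\{\e,\dots,\e^{(2m-1)}\}$ and $\R\eta$, with eigenvalues $0$, $-\frac12$ and $-1$. Therefore $[h,E]\subset E$ and $[E,\eta]=0$, while $[h,\eta]$ and $[E,E]$ lie in $\R\eta$. Applying $\s$ to the last two gives
\[
[h,\eta]=0,\qquad[A,B]=-\sigma(A,B)\,\eta\quad\text{for }A,B\in E .
\]
So $\sigma$ is constant on $E$. It is nondegenerate by \eqref{gram}, and $\ad h\in\mathfrak{sp}(E)$ since $L_h\sigma=0$. The characteristic polynomial of $\ad h$ on $E$ is thus even, and equals some $p_r$. The vector $\e$ is cyclic, so $p_r$ is the only monic polynomial of degree $2m$ that annihilates it.

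The relation $p_r(\ad h)\e=0$ expresses every $\e^{(k)}$ in the basis of $E$, with coefficients depending only on $r$. By \eqref{gram}, the numbers $\sigma(\e^{(i)},\e^{(j)})=(-1)^i\sigma(\e,\e^{(i+j)})$ then depend only on $r$ and $\kappa$.
\end{proof}

\subsection{The frames of the models}

For $D_r$ we have $[X_2,X_1]=\p_{y_{m-1}}+2y_m\p_z$ and $[X_2,[X_2,X_1]]=2\p_z$. Put $\nu=\langle\lambda,\p_z\rangle$. The subset $U_r$ of $(D_r^2)^\perp$ where $\nu\ne0$ is then open and dense in $P$.

\begin{proposition}\label{mod}
All points of $U_r$ are regular, and $A_r$ has a unique admissible clock $h_r$ on $U_r$, characterized by $h_r(x)=1$. Its canonical frame has constant structure functions, with $p_r(\ad h_r)\e=0$ and $\kappa=-\operatorname{sign}\nu$.
\end{proposition}

\begin{proof}
A covector with $\nu\ne0$ that annihilates $D_r$ has the form $\nu\alpha$, where
\[
\alpha=dz-Q\,dx-2\sum_{i=0}^{m-1}w_i\,(dy_i-y_{i+1}dx).
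\]
It annihilates $D_r^2$ when $w_{m-1}=y_m$. So $x,z,\nu$ and $y_i,w_i$, $0\le i<m$, are coordinates on $U_r$, and from now on $y_m$ stands for $w_{m-1}$. We have $e=\nu\p_\nu$, $\s=\nu\alpha$, and
\[
\alpha=dz-2\Bigl(\sum w_i\,dy_i-H\,dx\Bigr),\qquad H=\sum w_iy_{i+1}-\tfrac12Q .
\]
Hamilton's equations for $H$ form the linear system
\begin{equation}\label{ham}
\dot y_i=y_{i+1},\qquad\dot w_i=r_{m-i}\,y_i-w_{i-1}\qquad(0\le i<m,\ \ w_{-1}=0).
\end{equation}
Eliminating $y_1,\dots,y_{m-1},w_{m-1},\dots,w_0$ in turn shows that it is equivalent to $p_r(d/dx)\,y_0=0$. Hence its matrix has characteristic polynomial $p_r$.

Let $h$ be the field given by \eqref{ham} together with $\dot x=1$, $\dot z=Q$, $\dot\nu=0$. Then $\alpha(h)=0$ and $i_hd\alpha=0$, so $h$ is a clock. It is the only section of $\mC$ with $\pi_*h\in X_1+\R X_2$. This is $h_r$.

The field $\p_{w_0}$ is vertical, and
\[
\p_{w_i}'=\p_{w_{i+1}}\quad(i<m-1),\qquad\p_{w_{m-1}}'=-(\p_{y_{m-1}}+2w_{m-1}\p_z).
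\]
All the $\p_{w_i}$ lie in $\mJ$, so $\p_{w_0}$ is a generator, with $\kappa(\p_{w_0})=-2\nu$. By Lemma \ref{genlem} the points of $U_r$ are regular. The form $\Omega=dx\wedge\sigma^{m+1}$ is a constant multiple of $\nu^m$ times the coordinate volume. Therefore
\[
\e=|2\nu|^{-1/2}\,\p_{w_0}
\]
satisfies \eqref{normeq}, with $\kappa=-\operatorname{sign}\nu$.

Let $E_0$ be the real span of the fields $\p_{w_i}$ and $\p_{y_i}+2w_i\p_z$. It consists of the fields annihilated by $\alpha,dx,d\nu$ whose $(y,w)$-components are constant. Since $h$ preserves these three forms, $\ad h$ preserves $E_0$ and acts on it by minus the matrix of \eqref{ham}. As $p_r$ is even, $p_r(\ad h)\e=0$. The fields $\e,\dots,\e^{(2m-1)}$ form a basis of $|\nu|^{-1/2}E_0$. Finally $[E_0,E_0]=\R\p_z$, so $\eta=\nu^{-1}\p_z$, and the real span of the frame is closed under brackets.
\end{proof}

\begin{corollary}\label{class}
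If the frame of $(D,h)$ has constant structure functions near $\lambda$, then the germ of $(D,h)$ at $\lambda$ is equivalent to a germ of $(D_r,h_r)$ for exactly one $r$. The symmetry algebras of $A_r$ and $D_r$ have dimension at least $2n-3$ at every point.
\end{corollary}

\begin{proof}
Take $r$ from Proposition \ref{alg} and choose the sign of $\nu$ to match $\kappa$. The two frames then have the same structure constants, so they are locally equivalent by Lie's theorem. Theorem \ref{frame} gives the first claim.

Near any point of $U_r$ the frame is left-invariant on a Lie group, and the right-invariant fields commute with it. By Theorem \ref{frame} they are the lifts of $2n-3$ independent fields on $\R^n$. The flows of these fields carry open pieces of the lines $X_1+\R X_2$ into such lines. By linearity they preserve the whole lines.
\end{proof}

\subsection{The Wilczynski invariants of the models}

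By Proposition \ref{mod}, on $U_r$ equation \eqref{ode} is $p_r(\p_x)y=0$. We compare it with a symmetric power of a second order equation, which is a classical device in Wilczynski's theory.

\begin{lemma}\label{exc}
If $r$ is exceptional, all Wilczynski invariants of $p_r(\p_x)y=0$ vanish. Otherwise they do not all vanish, and the first nonzero one is a constant multiple of a power of $dx$.
\end{lemma}

\begin{proof}
Choose $a\in\R$ so that $p_*(\tau)=\prod_{j=1}^m\bigl(\tau^2-(2j-1)^2a\bigr)$ has the same coefficient of $\tau^{2m-2}$ as $p_r$. Take solutions $f,g$ of $\p_x^2u=au$ with Wronskian $1$ and with $f\ne0$ near a given point. Put $t=g/f$, so that $dt=f^{-2}dx$.

The kernel of $p_*(\p_x)$ consists of the forms of degree $2m-1$ in $f$ and $g$. This is clear in the basis $\exp(\pm\sqrt a\,x)$, or in the basis $1,x$ if $a=0$. So the kernel is spanned by $f^{2m-1}t^j$, $0\le j<2m$. Comparing kernels and leading coefficients, we get
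\begin{equation}\label{sym}
f^{2m+1}\circ p_*(\p_x)\circ f^{2m-1}=\p_t^{2m}.
\end{equation}
If $r$ is exceptional, then $p_r=p_*$ and we are done. Otherwise $p_r-p_*$ has leading term $\beta\tau^{2m-k}$ with $\beta\ne0$ and $k\ge4$. Then
\[
f^{2m+1}\circ p_r(\p_x)\circ f^{2m-1}=\p_t^{2m}+\beta f^{2k}\p_t^{2m-k}+\text{lower order terms}.
\]
This is a Laguerre--Forsyth form. By \eqref{wil}, $\mW_j=0$ for $j<k$, and $\mW_k=c_{kk}\beta f^{2k}dt^k=c_{kk}\beta\,dx^k$.
\end{proof}

\section{The most symmetric models}\label{models}

\begin{proof}[Proof of Theorem \ref{control}]
The bound follows from Lemma \ref{adm} and Corollary \ref{bound}, and $A_r$ attains it by Corollary \ref{class}. The lift of an equivalence $A_r\to A_{\tilde r}$ takes an open subset of $U_r$ into the dense set $U_{\tilde r}$, and it takes $h_r$ to $h_{\tilde r}$. So $r=\tilde r$ by Corollary \ref{class}.

Suppose that a system attains the bound at $q$, and take an admissible clock $h$ near a point $\lambda$ over $q$. Corollaries \ref{bound} and \ref{class} give coordinates in which $D=D_r$, and $h=h_r$ near $\lambda$. Thus for $q'$ near $q$ the curve $\mV_{q'}$ contains an open piece of the line $\Lambda=X_1(q')+\R X_2(q')$. It remains to show that it contains all of $\Lambda$, for then $\Lambda$ is open and closed in $\mV_{q'}$.

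The $2n-3$ symmetries of $\mV$ preserve $h_r$ near $\lambda$, so by linearity they are also symmetries of $A_r$. Their germs at $q'$ are independent, because their lifts are pointwise independent near $\lambda$. By Corollary \ref{bound} for $A_r$, the lifts span $TU_r$ at every point over $q'$. Hence the lifts of the symmetries vanishing at $q'$ span $V$ at these points. The map $\pi_*h_r$ sends the fiber of $U_r$ over $q'$ equivariantly and submersively onto $\Lambda$. So the flows of the symmetries vanishing at $q'$ generate a group whose orbits on $\Lambda$ are all open. This group is therefore transitive on $\Lambda$. It preserves $\mV_{q'}$, whence $\Lambda\subset\mV_{q'}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{distr}]
By Lemma \ref{exc} and the density of $U_r$, all generalized Wilczynski invariants of $D_r$ vanish if $r$ is exceptional. If $r$ is not exceptional, one of them is nowhere zero on $U_r$. Together with Corollaries \ref{bound} and \ref{class}, this proves the bound and the description of equality. It also shows that $D_r$ is not equivalent to $D_0$ unless $r$ is exceptional.

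The scaling $S_c\colon(x,y_i,z)\mapsto(x/c,\ c^iy_i,\ c^{2m-1}z)$ takes $D_r$ to $D_{\hat r}$, where $\hat r_i=c^{2i}r_i$, and takes $h_r$ to $h_{\hat r}/c$. Conversely, let $F\colon D_r\to D_{\tilde r}$ be an equivalence, with $r$ not exceptional. Its lift preserves the first nonzero Wilczynski invariant. By Lemma \ref{exc}, on some open set it takes $h_r$ to $h_{\tilde r}/c$ for a constant $c$. Then $F\circ S_c^{-1}$ takes $(D_{\hat r},h_{\hat r})$ to $(D_{\tilde r},h_{\tilde r})$, and Corollary \ref{class} gives $\tilde r=\hat r$.

Finally, let $r$ be exceptional, and substitute $y(x)=f^{2m-1}\tilde y(t)$ with $f,t$ as in \eqref{sym}. For $y$ with small compact support and $y_i=\p_x^iy$,
\[
\int Q\,dx=(-1)^m\!\int y\,p_r(\p_x)y\,dx=(-1)^m\!\int\tilde y\,\p_t^{2m}\tilde y\,dt=\int(\p_t^m\tilde y)^2dt .
\]
The difference $f^{-2}(\p_t^m\tilde y)^2-Q$ is a quadratic form in $y_0,\dots,y_m$ with coefficients depending on $x$. Integration by parts writes it as
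\[
\sum_{i=0}^m\beta_i(x)\,y_i^2+\frac d{dx}B(x,y_0,\dots,y_{m-1}).
\]
Its integral always vanishes, so the symmetric operator $\sum(-1)^i\p_x^i\circ\beta_i\circ\p_x^i$ is zero, and all $\beta_i$ vanish. Hence the change $(x,y,z)\mapsto(t,\tilde y,z+B)$, prolonged to the derivatives of $y$ up to order $m$, takes $D_r$ to $D_0$.
\end{proof}

\begin{remark}\label{conn}
The regular system with admissible velocities $(X_1+\R X_2)\cup(2X_1+\R X_2)$ has the same symmetry algebra as $A_r$ but is not affine. So connectedness cannot be dropped from Theorem \ref{control}. It plays no role in the micro-local setting of \cite{DZb}, where only a germ of $\mV$ has to be preserved. There Corollaries \ref{bound} and \ref{class} hold with the same proofs and already give the classification.
\end{remark}

\begin{remark}
The symplectic curvatures of \cite{DZ} are the coefficients of equation \eqref{ode} for a generator with $\kappa=\pm1$, written in self-adjoint form. For the equation $p_r(\ad h)\e=0$ they equal $r_1,\dots,r_m$. Propositions \ref{alg} and \ref{mod} therefore also give the reformulations of Theorems \ref{control} and \ref{distr} in terms of these curvatures \cite[Section 9]{DZ}.
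\end{remark}

\begin{thebibliography}{99}
\bibitem{A} A. Agrachev, Feedback-invariant optimal control theory and differential geometry, II. Jacobi curves for singular extremals, \emph{J. Dynam. Control Systems} 4 (1998), 583--604.
\bibitem{C} \'E. Cartan, Les syst\`emes de Pfaff \`a cinq variables et les \'equations aux d\'eriv\'ees partielles du second ordre, \emph{Ann. Sci. \'Ecole Norm. Sup.} (3) 27 (1910), 109--192.
\bibitem{DDZ} N. Day, B. Doubrov, I. Zelenko, Symplectification of rank 2 distributions, normal Cartan connections, and Cartan prolongations, arXiv:2506.09232.
\bibitem{DaZ} N. Day, I. Zelenko, Canonical frames for bracket generating rank 2 distributions which are not Goursat, arXiv:2508.09307.
\bibitem{DK} B. Doubrov, B. Kruglikov, On the models of submaximal symmetric rank 2 distributions in 5D, arXiv:1311.7057.
\bibitem{DZ09} B. Doubrov, I. Zelenko, On local geometry of nonholonomic rank 2 distributions, \emph{J. London Math. Soc.} (2) 80 (2009), 545--566; arXiv:math/0703662.
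\bibitem{DZ} B. Doubrov, I. Zelenko, Geometry of rank 2 distributions with nonzero Wilczynski invariants and affine control systems with one input, arXiv:1301.2797.
\bibitem{DZa} B. Doubrov, I. Zelenko, Geometry of rank 2 distributions with nonzero Wilczynski invariants, \emph{J. Nonlinear Math. Phys.} 21 (2014), 166--187.
\bibitem{DZb} B. Doubrov, I. Zelenko, On geometry of affine control systems with one input, in \emph{Geometric Control Theory and Sub-Riemannian Geometry}, Springer INdAM Series 5, 2014.
\bibitem{DZ26} B. Doubrov, I. Zelenko, Generalized pseudo-product structures and finite type distributions via abnormal extremals, arXiv:2605.12307.
\bibitem{KV} H. Khudaverdian, Th. Voronov, On odd Laplace operators. II, arXiv:math/0212311.
\bibitem{W} E. J. Wilczynski, \emph{Projective Differential Geometry of Curves and Ruled Surfaces}, Teubner, Leipzig, 1906.
\bibitem{Z} I. Zelenko, On variational approach to differential invariants of rank two distributions, \emph{Differential Geom. Appl.} 24 (2006), 235--259.
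\end{thebibliography}

\end{document}
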